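# A short proof of the limit theorem for the Bernoulli sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin, Iksanov, Negadajlov and Rösler determined when the index of the last occupied box in the Bernoulli sieve has a limit law after centering and scaling, and listed the possible limits. Their proof reduces the question to the corresponding classification for renewal counting processes, which it quotes. We give a direct proof that uses no renewal theorem. Apart from standard facts on weak convergence, it needs only Karamata's theorems and the stable limit theorem for sums. The constants in the 1-stable case are corrected along the way. A first-moment estimate then yields the companion results on occupied and empty boxes.

## 1. Introduction

Let $\xi_1,\xi_2,\ldots$ be independent copies of a random variable $\xi$ with values in $(0,1)$, and write $\bar\xi=1-\xi$. The Bernoulli sieve distributes $n$ balls over boxes $1,2,\ldots$ in rounds. In round $k$, each ball not yet placed enters box $k$ with probability $\xi_k$. We keep the notation of [10]:

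- $K_n^*$ is the index of the last occupied box;
- $K_n$ is the number of occupied boxes;
- $K_{n,0}=K_n^*-K_n$ is the number of empty boxes before the last occupied one;
- $K_{n,1}$ is the number of boxes holding one ball;
- $W_n$ is the index of the first empty box.

Put $X=-\log\bar\xi$, $S_0=0$ and $S_k=-\log(\bar\xi_1\cdots\bar\xi_k)$. The same allocation results if box $k$ is the interval $[S_{k-1},S_k)$ and the balls are independent standard exponential points $E_1,\ldots,E_n$, independent of the walk. With $M_n=\max(E_1,\ldots,E_n)$,

$$\{K_n^*\le k\}=\{M_n<S_k\},\qquad\text{and}\qquad M_n-\log n\ \text{ is tight}. \tag{1}$$

In particular, $K_n^*\uparrow\infty$ almost surely.

A central limit theorem for $K_n$ was proved in [7], and the general criterion for $K_n^*$ in [10]. There the problem is transferred to $N_t=\inf\{k\ge1:S_k\ge t\}$, whose limit laws are collected without proof in [10], Proposition A.1. The later treatments [8, 9] also rely on that proposition, and it contains most of the difficulty. Its direct part goes back to Feller [5] and, for index 1, is treated in [1]. For the converse, the closest work is that of Iksanov and Möhle [12], who consider integer steps and assume either a finite mean or no centering. In the second case they compute the asymptotics of all moments by induction and then adapt the Darling–Kac converse theorem, with separate arguments for degenerate and nondegenerate limits.

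Our proof is organized around the function

$$\phi(s)=-\log\mathbb E e^{-sX},\qquad s\ge0.$$

We show that any limit law for $K_n^*$ forces $\phi$ to vary regularly at $0$ with some index in $[0,1]$. An index below 1 gives a Mittag-Leffler limit. For index 1, the identity (1) makes limit theorems for $K_n^*$ equivalent to limit theorems for $S_k$.

Two of the devices are borrowed. Stopping at an exponential time and dividing Mellin transforms is the idea of Darling and Kac [3]; see also [2], Theorem 8.11.3. Inverting a relation like (1) is Feller's method [5]. The savings come from three places:

- the geometric law at an exponential time replaces the moment calculations;
- Lemma 4.1 reduces arbitrary centering to the uncentered case, with no assumption on the mean;
- one inversion lemma gives both necessity and sufficiency in all normal and stable cases.

Section 2 states the results. Sections 3 and 4 prove the main theorem, and Section 5 treats the other functionals. The classical facts we use are stated in the Appendix.

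## 2. Main results

As in [10], the law of $X$ is assumed nonlattice. For Theorems 2.1 and 2.3 we use only that $X$ is not constant. Set

$$\mu=\mathbb EX,\qquad\sigma^2=\operatorname{var}X,\qquad\nu=\mathbb E(-\log\xi),\qquad m(x)=\int_0^x\mathbb P\{X>y\}\,dy.$$

The letter $L$ denotes a function slowly varying at infinity, and $\Rightarrow$ denotes weak convergence to a proper law. We shall refer to the condition

$$\mathbb P\{X>x\}\sim x^{-\alpha}L(x),\qquad x\to\infty. \tag{2}$$

In cases (b)–(d) below, $c$ is any function with $c(x)\to\infty$ and $xL(c(x))/c(x)^\alpha\to1$.

**Theorem 2.1.** *The following are equivalent.*

(i) *For some $a_n>0$ and $b_n\in\mathbb R$, the variables $(K_n^*-b_n)/a_n$ converge weakly to a proper nondegenerate law.*

(ii) *The law of $X$ is in the domain of attraction of a stable law, or $\mathbb P\{X>x\}$ is slowly varying.*

*The constants and limits are as follows.*

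(a) *If $\sigma^2<\infty$, take $b_n=\mu^{-1}\log n$ and $a_n=(\mu^{-3}\sigma^2\log n)^{1/2}$. The limit is standard normal.*

(b) *If $\sigma^2=\infty$ and $\mathbb E[X^2;X\le x]\sim L(x)$, take $\alpha=2$, $b_n=\mu^{-1}\log n$ and $a_n=\mu^{-3/2}c(\log n)$. The limit is standard normal.*

(c) *If (2) holds with $\alpha\in(1,2)$, take $b_n=\mu^{-1}\log n$ and $a_n=\mu^{-1-1/\alpha}c(\log n)$. The limit has characteristic function*

$$\exp\{-|t|^\alpha\Gamma(1-\alpha)(\cos(\pi\alpha/2)+i\sin(\pi\alpha/2)\operatorname{sgn}t)\}.$$

(d) *Suppose (2) holds with $\alpha=1$, with $\mu$ finite or infinite. Put $\psi(x)=x\,m(c(x))$, and let $b(t)\to\infty$ satisfy $\psi(b(t))=t+o(c(b(t)))$. Take*

$$a_n=\frac{b(\log n)\,c(b(\log n))}{\log n},\qquad b_n=b(\log n)+\gamma a_n,$$

*where $\gamma$ is Euler's constant. The limit has characteristic function*

$$\exp\{-|t|(\pi/2-i\log|t|\operatorname{sgn}t)\}. \tag{3}$$

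(e) *If (2) holds with $\alpha\in[0,1)$, take $b_n=0$ and $a_n=(\log n)^\alpha/L(\log n)$. The limit is the scaled Mittag-Leffler law with moments $j!/(\Gamma(1-\alpha)^j\,\Gamma(1+j\alpha))$, $j\in\mathbb N$. It is exponential when $\alpha=0$.*

**Remark.** This is Theorem 2.1 of [10], with three necessary corrections at $\alpha=1$.

First, [10] puts the case $\alpha=1$, $\mu<\infty$ under (c), where the formula involves $\Gamma(0)$. It belongs under (d), as in [1, 9].

Second, [10] requires only $\psi(b(t))\sim b(\psi(t))\sim t$. As $a_n=o(b_n)$, this cannot determine the limit: adding $a_n$ to $b(\log n)$ respects the requirement and shifts the limit by 1. Our requirement holds for $b=\psi^{-1}$ when $c$ is chosen continuous and increasing.

Third, even for the exact inverse, the term $\gamma a_n$ is needed to obtain (3) rather than a translate of it; see (8).

The next two results contain Theorems 2.2 and 2.3 of [10]. We use the convention $1/\infty=0$.

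**Theorem 2.2.** *If $\nu<\infty$, then $K_{n,0}\Rightarrow K_{\infty,0}$, where*

$$\mathbb P\{K_{\infty,0}\ge i\}=\frac1\mu\sum_{j\ge1}\frac{\mathbb E\bar\xi^j}{j}\,\mathbb P\{K_{j,0}=i-1\},\qquad i\in\mathbb N,$$

*and $\mathbb EK_{n,0}\to\mathbb EK_{\infty,0}=\nu/\mu$. If $\nu=\infty$ and $\mu<\infty$, then $\mathbb EK_{n,0}\to\infty$.*

**Theorem 2.3.** *Theorem 2.1 holds for $N_{\log n}$ in place of $K_n^*$. If $\nu<\infty$, it also holds for each of $K_n$, $K_n-K_{n,1}$ and $W_n$.*

Convergence of the means under $\nu<\infty$ alone was obtained after [10]; see [9, 11]. We do not treat the results of [10] on the number of balls in the last box.

## 3. Convergence without centering

The function $\phi$ is continuous and concave, and increases from $0$ to $\infty$. Also $\mathbb Ee^{-sS_k}=e^{-k\phi(s)}$.

**Lemma 3.1.** *Let $\phi$ vary regularly at $0$ with index $\alpha\in[0,1]$, and put $q_n=1/\phi(1/\log n)$. Then $K_n^*/q_n\Rightarrow\tau_\alpha$, where $\mathbb E\tau_\alpha^j=j!/\Gamma(1+j\alpha)$. The limit is constant if and only if $\alpha=1$.*

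*Proof.* For $x,\lambda>0$,

$$\mathbb E\exp(-\lambda S_{\lfloor xq_n\rfloor}/\log n)\to\exp(-x\lambda^\alpha).$$

If $\alpha>0$, this says that $S_{\lfloor xq_n\rfloor}/\log n\Rightarrow x^{1/\alpha}\eta$, where $\mathbb Ee^{-\lambda\eta}=e^{-\lambda^\alpha}$. By (1),

$$\mathbb P\{K_n^*\le xq_n\}\to\mathbb P\{x^{1/\alpha}\eta>1\}$$

for all but countably many $x$. So $\tau_\alpha=\eta^{-\alpha}$, which is constant only for $\alpha=1$. Its moments follow from $\Gamma(p)\mathbb E\eta^{-p}=\int_0^\infty\lambda^{p-1}e^{-\lambda^\alpha}d\lambda$.

If $\alpha=0$, the limit law of $S_{\lfloor xq_n\rfloor}/\log n$ on $[0,\infty]$ has mass $e^{-x}$ at $0$ and the rest at $\infty$. By (1), $\mathbb P\{K_n^*\le xq_n\}\to1-e^{-x}$. ∎

The converse covers constant and nonconstant limits together. We use twice that weak convergence implies convergence of $p$-quantiles, however chosen, for all but countably many $p\in(0,1)$.

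**Lemma 3.2.** *If $K_n^*/q_n\Rightarrow\tau$ for some $q_n>0$, and $\tau$ is not almost surely zero, then $\phi$ varies regularly at $0$ with an index in $[0,1]$.*

*Proof.* Balls that survive $k$ rounds are sieved afresh, and there are at most $n$ of them. Hence $\mathbb P\{K_n^*>jk\}\le\mathbb P\{K_n^*>k\}^j$. In the limit, $\mathbb P\{\tau>x\}\le\mathbb P\{\tau>0\}^j$ for all $x>0$ and $j\in\mathbb N$, so $\tau>0$ almost surely. Replacing $q_n$ by a suitable quantile of $K_n^*$, and rescaling $\tau$, we may assume that $q_n$ is nondecreasing.

Let $T$ be standard exponential and independent of everything else. Throw $n(s)=\lceil e^{T/s}\rceil$ balls and let $s\downarrow0$. By (1), $sM_{n(s)}-T\to0$ in probability. Since $T$ has a bounded density and is independent of the walk,

$$\mathbb P\{K^*_{n(s)}>k\}=\mathbb P\{T\ge sS_k\}+o(1)=e^{-k\phi(s)}+o(1)$$

uniformly in $k$. Thus $\phi(s)K^*_{n(s)}$ converges weakly to the standard exponential law.

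Put $h_s(u)=\phi(s)\,q_{\lceil e^{u/s}\rceil}$ for $u>0$. Then

$$\phi(s)K^*_{n(s)}=h_s(T)\cdot K^*_{n(s)}/q_{n(s)},$$

and given $T$ the last factor converges in law to $\tau$. Taking moments of imaginary order and using bounded convergence, we get

$$\mathbb E[h_s(T)^{i\theta}]\;\mathbb E[\tau^{i\theta}]\to\Gamma(1+i\theta),\qquad\theta\in\mathbb R.$$

The gamma function has no zeros, so neither has $\mathbb E\tau^{i\theta}$. By Lévy's continuity theorem, $\log h_s(T)$ converges weakly to a proper law.

As $h_s$ is nondecreasing, $\log h_s(u)$ is a $(1-e^{-u})$-quantile of $\log h_s(T)$. Therefore $h_s(u)\to h(u)\in(0,\infty)$ for all $u$ outside a countable set. Given $\lambda>0$, choose $u$ with both $u$ and $\lambda u$ outside this set. Then

$$\frac{\phi(\lambda s)}{\phi(s)}=\frac{h_{\lambda s}(\lambda u)}{h_s(u)}\to\frac{h(\lambda u)}{h(u)}\in(0,\infty).$$

The limit is a monotone multiplicative function of $\lambda$, so it equals $\lambda^\alpha$. Since $\phi$ is increasing and concave, $\alpha\in[0,1]$. ∎

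## 4. Centering and a proof of Theorem 2.1

**Lemma 4.1.** *For no choice of $b_n$ does $K_n^*-b_n$ have a tight subsequence. If $(K_n^*-b_n)/a_n\Rightarrow Y$ with $Y$ nondegenerate, then $a_n\to\infty$, $b_{n+1}-b_n=o(a_{n+1})$, and $b_n/a_n$ has a limit in $(-\infty,\infty]$.*

*Proof.* Suppose $K_n^*-b_n$ is tight along a subsequence. We may take $b_n$ integer, and necessarily $b_n\to\infty$. On $\{|K_n^*-b_n|<j\}$, both $M_n$ and $S_{b_n}$ lie in $[S_{b_n-j},S_{b_n+j}]$, whose length has the law of $S_{2j}$. So $S_{b_n}-\log n$ is tight. Then $|\mathbb Ee^{i\theta X}|^{b_n}\ge1/2$ in a fixed neighborhood of $\theta=0$, which makes $X$ constant. This proves the first claim, and $a_n\to\infty$ follows.

Next, $\mathbb P\{K_{n+1}^*\ne K_n^*\}\le1/(n+1)$. By convergence of types, $a_{n+1}\sim a_n$ and $b_{n+1}-b_n=o(a_n)$. Hence $r_n=b_n/a_n$ satisfies $r_{n+1}-r_n=o(1+|r_n|)$, and its limit points form an interval. Since $K_n^*>0$, the sequence $r_n$ is bounded below. It remains to exclude two finite limit points $r<r'$.

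Along a subsequence with $r_n\to r$ we have $K_n^*/a_n\Rightarrow Y+r$, so $Y+r\ge0$. Now work along a subsequence with $r_n\to r'$, and fix $0<\varepsilon<r'-r$. Then $K_n^*/a_n\Rightarrow Y+r'>\varepsilon$, so (1) gives

$$\mathbb P\{S_{\lfloor\varepsilon a_n\rfloor}>M_n\}\to0.$$

Along a further subsequence, $S_{\lfloor\varepsilon a_n\rfloor}/\log n$ therefore converges to a law on $[0,1]$. This law is infinitely divisible, being a limit of sums of a growing number of i.i.d. terms. A bounded infinitely divisible law is a point mass, say at $y$.

Taking powers of Laplace transforms, we get $S_{\lfloor xa_n\rfloor}/\log n\to xy/\varepsilon$ in probability for every $x>0$. By (1), $\mathbb P\{K_n^*\le xa_n\}$ tends to $0$ or $1$ whenever $xy\ne\varepsilon$. This is impossible, because $Y+r'$ is nondegenerate. ∎

**Lemma 4.2.** *Let $\phi$ vary regularly at $0$ with index 1. Let integers $n_j,k_j$ and positive numbers $u_j,v_j$ satisfy*

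$$n_j\to\infty,\qquad u_j\to\infty,\qquad k_j/u_j\to\infty,\qquad u_j\,\phi(1/v_j)\to1.$$

*Then, for any random variable $Y$,*

$$\frac{K^*_{n_j}-k_j}{u_j}\Rightarrow Y\quad\text{if and only if}\quad\frac{\log n_j-S_{k_j}}{v_j}\Rightarrow Y.$$

*Proof.* We drop the index $j$. Fix $x\in\mathbb R$ and put $l=\lfloor xu\rfloor$, so that $k+l>0$ eventually. We have $v\to\infty$ and

$$\mathbb E\exp(-\lambda|S_{k+l}-S_k|/v)=\exp(-|l|\,\phi(\lambda/v))\to e^{-\lambda|x|}.$$

Thus $(S_{k+l}-S_k)/v\to x$ in probability. Also $(M_n-\log n)/v\to0$ in probability. By (1),

$$\Big\{\frac{K_n^*-k}{u}\le x\Big\}=\{M_n<S_{k+l}\}=\Big\{\frac{\log n-S_k}{v}<x+\delta\Big\},$$

where $\delta\to0$ in probability. This holds for every $x$, which gives both implications. ∎

*Proof of Theorem 2.1: necessity.* Let $(K_n^*-b_n)/a_n\Rightarrow Y$ with $Y$ nondegenerate. By Lemma 4.1, $b_n/a_n\to r\le\infty$.

If $r<\infty$, then $K_n^*/a_n\Rightarrow Y+r$. By Lemma 3.2, $\phi$ varies regularly. The limit is not constant, so by Lemma 3.1 the index $\alpha$ is less than 1. Proposition A.1 gives (2), and hence (ii).

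If $r=\infty$, then $K_n^*/b_n\Rightarrow1$, and the same two lemmas show that $\phi$ varies regularly with index 1. For a large integer $k$, let $n_k$ be the first $n$ with $b_n\ge k$. Then $n_k\to\infty$, and Lemma 4.1 gives $b_{n_k}-k=o(a_{n_k})$. Hence

$$(K^*_{n_k}-k)/a_{n_k}\Rightarrow Y,\qquad k/a_{n_k}\to\infty.$$

Define $v_k$ by $a_{n_k}\phi(1/v_k)=1$. By Lemma 4.2, $(\log n_k-S_k)/v_k\Rightarrow Y$ as $k\to\infty$ through all integers. So $X$ is in the domain of attraction of a stable law.

*Sufficiency and the form of the limits.* By Proposition A.2, (ii) means that one of the hypotheses (a)–(e) holds. In case (e), Proposition A.1 shows that Lemma 3.1 applies with $q_n\sim a_n/\Gamma(1-\alpha)$. This is the assertion.

In cases (a)–(d), Proposition A.1 shows that $\phi(s)\sim s\,m(1/s)$ has index 1. Proposition A.2 gives $(d(k)-S_k)/c(k)\Rightarrow Y$, with $c$, $d$ and $Y$ as described there. Put $\beta_n=\mu^{-1}\log n$ in (a)–(c) and $\beta_n=b(\log n)$ in (d). Let $k_n=\lfloor\beta_n\rfloor$ and $v_n=c(\beta_n)\sim c(k_n)$. We claim that

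$$a_n\sim v_n/m(v_n),\qquad a_n=o(\beta_n),\qquad d(k_n)=\log n+o(v_n). \tag{4}$$

Granting this, $(\log n-S_{k_n})/v_n\Rightarrow Y$, and Lemma 4.2 with $u_n=a_n$ gives $(K_n^*-\beta_n)/a_n\Rightarrow Y$. This is the assertion in (a)–(c). In (d) it remains only to subtract $\gamma$.

In (a)–(c), the relations (4) hold because $m(x)\to\mu$, $d(k)=\mu k$, and $c$ varies regularly with index $1/\alpha<1$.

In (d), we have $\psi(\beta_n)/v_n\sim m(v_n)/L(v_n)\to\infty$. So $\beta_nm(v_n)\sim\log n$ and $v_n=o(\log n)$, which gives the first two relations. The third follows from the choice of $b$ and the bound

$$|\psi(\beta_n)-\psi(k_n)|\le m(v_n)+k_n|v_n-c(k_n)|\,\mathbb P\{X>\min(v_n,c(k_n))\}=o(v_n).$$

Here we used $m(x)=o(x)$, $c(k_n)\sim v_n$ and $k\,\mathbb P\{X>c(k)\}\to1$. ∎

## 5. Empty boxes and proofs of Theorems 2.2 and 2.3

Let $U(A)$ be the expected number of points $S_0,S_1,\ldots$ in $A$, and put $C=U([0,1])<\infty$. Restarting the walk at its first entrance shows that $U(A)\le C$ for every interval $A$ of length 1.

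Call a box *light* if it holds at most one ball. Both theorems follow from the next estimate. A cutoff of this kind is also used in [11].

**Lemma 5.1.** *Let $\nu<\infty$. For $h\in\mathbb N$, the expected number of light boxes with left endpoint at most $\log n-h$ is bounded by a number $\varepsilon(h)$ that does not depend on $n$ and tends to $0$ as $h\to\infty$.*

*Proof.* Given the walk, the content $B$ of box $k$ is binomial with parameters $n$ and $p=e^{-S_{k-1}}\xi_k$. So $\mathbb P\{B\le1\}\le2\,\mathbb E2^{-B}\le2e^{-np/2}$, conditionally on the walk. Since $\xi_k$ is independent of $S_{k-1}$, splitting $(-\infty,\log n-h]$ into unit intervals gives the bound

$$\varepsilon(h)=2C\sum_{j\ge h}\mathbb E\exp(-e^j\xi/2).$$

The series converges because $\sum_{j\ge0}\exp(-e^j\xi/2)\le|\log\xi|+\text{const}$. ∎

*Proof of Theorem 2.2.* For $1\le j\le n$, let $g(n,j)$ be the expected number of $k\ge0$ such that exactly $j$ balls remain after $k$ rounds. When $j$ balls remain, the next box is empty with probability $\mathbb E\bar\xi^j$, and the sieve then restarts with $j$ balls. Among the $K_{n,0}$ empty boxes, there is one followed by exactly $i-1$ others if and only if $K_{n,0}\ge i$, and it is then unique. Hence

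$$\mathbb EK_{n,0}=\sum_{j=1}^n g(n,j)\,\mathbb E\bar\xi^j,\qquad
\mathbb P\{K_{n,0}\ge i\}=\sum_{j=1}^n g(n,j)\,\mathbb E\bar\xi^j\,\mathbb P\{K_{j,0}=i-1\}. \tag{5}$$

For $j<n$, the number $g(n,j)$ is the expected $U$-measure of the interval between the $(j+1)$st and $j$th largest balls. The length of this interval is exponential with mean $1/j$ and is independent of the left endpoint, which tends to infinity with $n$. Blackwell's theorem ([6], Section XI.1) states that $U((x,x+y])\to y/\mu$ as $x\to\infty$. Since $U((x,x+y])\le C(y+1)$, dominated convergence gives

$$g(n,j)\to1/(j\mu). \tag{6}$$

This limit is known; see [7], Proposition 5, and [13] for the approach through spacings. As $\sum_j\mathbb E\bar\xi^j/j=\nu$, Fatou's lemma settles the case $\nu=\infty$, $\mu<\infty$.

Let $\nu<\infty$. The terms with $j>J$ in the first sum of (5) count the empty boxes followed by more than $J$ balls. Split these boxes according to whether their left endpoint exceeds $\log n-h$. Lemma 5.1 and Markov's inequality give

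$$\sum_{j>J}g(n,j)\,\mathbb E\bar\xi^j\le\varepsilon(h)+\frac1J\int_{(\log n-h,\infty)}ne^{-x}\,U(dx)\le\varepsilon(h)+\frac{2Ce^h}{J}. \tag{7}$$

The tails of both sums in (5) are thus small uniformly in $n$, and we may pass to the limit termwise using (6). The limiting tail probabilities sum to $\nu/\mu<\infty$, so they define a proper law with that mean. ∎

*Proof of Theorem 2.3.* It suffices to show that each variable differs from $K_n^*$ by a tight sequence. Lemma 4.1 then forces $a_n\to\infty$ whenever either normalized variable converges, so the limits coincide.

Let $D$ be the number of points of the walk in $[\log n-h,\log n+h]$. Then $\mathbb ED\le2Ch$. On the event $\{|M_n-\log n|\le h\}$ we have $|K_n^*-N_{\log n}|\le D$, which proves the first assertion.

Let $\nu<\infty$, and let $F_n$ be the index of the first light box. Each of $K_n$, $K_n-K_{n,1}$ and $W_n-1$ lies between $F_n-1$ and $K_n^*$. Outside an event of probability at most $\varepsilon(h)+\mathbb P\{M_n>\log n+h\}$, every box with index from $F_n$ to $K_n^*$ has its left endpoint in $[\log n-h,\log n+h]$. In that case $0\le K_n^*-F_n+1\le D$. So $K_n^*-F_n$ is tight. ∎

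## Appendix

The two propositions below are textbook results on Laplace transforms and on sums with a fixed number of terms. The first is [2], Corollary 8.1.7 and Proposition 1.5.9a, combined with $\phi(s)\sim1-\mathbb Ee^{-sX}$.

**Proposition A.1.** *For $\alpha\in[0,1)$, condition (2) is equivalent to $\phi(s)\sim\Gamma(1-\alpha)s^\alpha L(1/s)$ as $s\downarrow0$. If $\mu<\infty$, or if (2) holds with $\alpha=1$, then $m$ is slowly varying and $\phi(s)\sim s\,m(1/s)$. If (2) holds with $\alpha=1$, then also $L=o(m)$.*

For the second, see [6], Section XVII.5, and [4], Section 3.8.

**Proposition A.2.** *The sums $S_k$, suitably centered and scaled, have a nondegenerate limit if and only if $X$ is in the domain of attraction of a stable law. This happens exactly when hypothesis (a) or (b) of Theorem 2.1 holds, or (2) holds with $\alpha\in(0,2)$.*

*In case (a), put $\alpha=2$ and $c(x)=\sigma\sqrt x$. In each of the cases (a)–(d), $c$ varies regularly with index $1/\alpha$ and*

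$$(d(k)-S_k)/c(k)\Rightarrow Y.$$

*In (a)–(c), $d(k)=\mu k$ and $Y$ has the limit law named in Theorem 2.1. In (d), $d(k)=k\,\mathbb E\min(X,c(k))=\psi(k)$ and*

$$\log\mathbb Ee^{-itY}=\int_0^\infty\big(e^{ity}-1-it\min(y,1)\big)\,\frac{dy}{y^2}.$$

Integration by parts and the classical sine and cosine integrals evaluate the last expression as

$$it\int_0^\infty\big(e^{ity}-1_{\{y<1\}}\big)\frac{dy}{y}=-\frac\pi2|t|-it\log|t|-i\gamma t. \tag{8}$$

So in case (d), $Y-\gamma$ has characteristic function (3).
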